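\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conv}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\numberwithin{equation}{section}

\begin{document}
\title[Weighted Poisson integrals and isoperimetric ratios]{Weighted Poisson integrals and weighted isoperimetric ratios: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Kim proved a sharp weighted inequality for the Caffarelli--Silvestre extension, with all its extremizers, and an existence criterion for the associated isoperimetric problem on a conformally compact Einstein manifold. We give short proofs of both theorems.

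For the first, we compare level sets in hyperbolic space. The inequality and its equality cases come from the sign of one Wronskian. For the second, a one-term parametrix replaces the expansion of the Poisson kernel, and the implicit function theorem replaces boundary Schauder theory. We also show that the criterion is met by every manifold other than hyperbolic space.
\end{abstract}
\maketitle

\section{Introduction}
A sharp bound for a harmonic function in terms of its boundary values can be read as an isoperimetric inequality for a conformal metric. This idea goes back to Carleman in two dimensions and to Hang, Wang, and Yan \cite{HWY,HWY2} in higher dimensions. Jin and Kim \cite{JK} carried it over to the extension problem for the fractional Laplacian and to conformally compact Einstein (CCE) manifolds.

Their paper has two main theorems, one on the half-space and one on manifolds. We reprove both in full, using none of their lemmas.

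\subsection{Earlier proofs}
The half-space inequality for the harmonic extension is due to Hang et al.\ \cite{HWY}. Chen \cite{Ch} treated a one-parameter family of kernels. Gluck \cite{Gl} treated a two-parameter family, which contains Theorem \ref{thm:A} below once the weight is absorbed into the kernel. The recent papers \cite{YZ,CGZ} build on Gluck's theorem.

The proofs we know have two stages. A maximizer is first produced, by rearrangement and compactness or by subcritical approximation. It is then identified, by the Kelvin transform or by moving planes and spheres.

For the theorem on manifolds we know only the proof in \cite{JK}, which is modeled on \cite{HWY2}. It expands the Poisson kernel to high order by means of weighted spherical harmonics and boundary estimates for degenerate equations. It then develops a concentration-compactness principle and a Schauder theory for the Euler--Lagrange integral equation.

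\subsection{Main results}
\begin{conv}
Throughout, $n\ge1$ is an integer, $\ga\in(0,1)$, $n>2\ga$, and
\[a=\frac n2-\ga,\qquad s=\frac n2+\ga,\qquad \theta=2-2\ga,\qquad p=\frac na,\qquad q=\frac{n+\theta}{a}.\]
Thus $2<p<q$, $a(p-1)=s$, and $a(q-1)=s+\theta$. On any Riemannian manifold we put $L=-\Delta-as$. A prime on an exponent denotes the H\"older conjugate.
\end{conv}

The Caffarelli--Silvestre extension of a function $f$ on $\R^n$ is
\[(\cK_0f)(y,t)=\kappa\int_{\R^n}\frac{t^{2\ga}f(z)}{(t^2+|y-z|^2)^s}\,dz,\qquad (y,t)\in\R^{n+1}_+,\]
where $\kappa$ is chosen so that $\cK_01=1$.

\begin{theorem}[{\cite[Theorem 1.1]{JK}}]\label{thm:A}
There is a finite optimal constant $S=S(n,\ga)$ such that
\begin{equation}\label{eq:A}
\|\cK_0f\|_{L^q(\R^{n+1}_+;\,t^{1-2\ga})}\le S\|f\|_{L^p(\R^n)}\quad\text{for all }f\in L^p(\R^n).
\end{equation}
Equality holds exactly when $f(z)=c\big(\lambda/(\lambda^2+|z-z_0|^2)\big)^a$ with $c\in\R$, $\lambda>0$, and $z_0\in\R^n$.
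\end{theorem}

Next, let $(X^{n+1},g)$ be a connected CCE manifold with conformal infinity $(M,[h])$. Given $\tilde h\in[h]$ with geodesic defining function $\tilde t$, call a defining function $\rho$ \emph{admissible} if
\begin{equation}\label{eq:adm}
L(\rho^a)=0\ \text{ in }X,\qquad \rho=\tilde t\,\big(1+\Phi\,\tilde t^{2\ga}+o'(\tilde t^{2\ga})\big)\ \text{ for some }\Phi\in C^\infty(M).
\end{equation}
Here $o'(\tilde t^{2\ga})$ is a term that is $o(\tilde t^{2\ga})$ together with all its tangential derivatives, and whose normal derivative is $O(\tilde t^{2\ga-1})$. This is the class used in \cite{JK}. Indeed, the weighted scalar curvature of $(\rho^2g,\rho^{1-2\ga}dv_{\rho^2g},-2\ga)$ is a positive constant times $\rho^{-a-2}L(\rho^a)$, by the conformal covariance of the weighted conformal Laplacian \cite{CC}. Set
\[\Theta(X)=\sup\left\{\frac{\int_X\rho^{1-2\ga}\,dv_{\rho^2g}}{\mathrm{Area}_{\tilde h}(M)^{(n+\theta)/n}}:\ \tilde h\in[h],\ \rho\text{ admissible}\right\}.\]
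Let $\Hy$ be $(n+1)$-dimensional hyperbolic space, compactified as the ball, and let $\lambda_1$ be the bottom of the $L^2$-spectrum of $-\Delta_g$.

\begin{theorem}[{\cite[Theorem 1.6]{JK}}]\label{thm:B}
If $\lambda_1>\frac{n^2}4-\ga^2$, then $S^q=\Theta(\Hy)\le\Theta(X)<\infty$. If moreover $\Theta(X)>\Theta(\Hy)$, then $\Theta(X)$ is attained by an admissible defining function.
\end{theorem}

The same tools give the strict inequality conjectured in \cite[Conjecture 1.9]{JK}. This result is not used in the other two proofs.

\begin{theorem}\label{thm:C}
If $\lambda_1>\frac{n^2}4-\ga^2$ and $X$ is not isometric to $\Hy$, then $\Theta(X)>\Theta(\Hy)$.
\end{theorem}

\begin{remark}
We comment on the sources of the arguments and on their scope.

\smallskip\noindent
(1) Lemma \ref{lem:wr} adapts Talenti's differential inequality \cite{Ta} and Chiti's comparison of eigenfunctions \cite{Chi}. The idea of deriving a sharp boundary-to-interior inequality from hyperbolic isoperimetry is Kulikov's \cite{Ku}; see Kalaj \cite{Ka} for higher dimensions. Those two papers use a lower bound for $\Delta\log u$. We use the linear equation $Lu=0$, which leads to a linear differential inequality.

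\smallskip\noindent
(2) Our parametrix is the leading term of the Poisson kernel in \cite{MM,GZ,JK}. The point is that no further term is needed. Lemma \ref{lem:G} is a standard barrier argument, as in \cite{GL}. Proposition \ref{prop:reg} combines an argument of Brezis--Kato type \cite{BK} with Angenent's parameter trick \cite{An}. Volume comparison from an interior point of a CCE manifold was used for Yamabe constants in \cite{DJ,LQS,WZ}.

\smallskip\noindent
(3) Connectedness of $X$ is needed for attainment: since $q>p$, a maximizer lives on one component. The boundary $M$ may be disconnected. We do not revisit the variants in \cite{JK} with non-conformal exponents, or the boundary value problem in \cite[Corollary 1.3(b)]{JK}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:back} collects the background. Section \ref{sec:half} proves Theorem \ref{thm:A}, and uses only Subsection \ref{ss:tools} from it. Section \ref{sec:P} constructs the Poisson integral on $X$ and identifies $\Theta(X)$ with a power of its norm. Section \ref{sec:var} proves Theorems \ref{thm:B} and \ref{thm:C}.

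\section{Background}\label{sec:back}
\subsection{Classical tools}\label{ss:tools}
Let $I(v)$ be the area of the boundary of a geodesic ball of volume $v$ in $\Hy$. Schmidt's isoperimetric inequality \cite{Sc} states that $|\pa\Omega|\ge I(|\Omega|)$ for every bounded smooth open set $\Omega\subset\Hy$.

The kernel of $\cK_0$ is a radially decreasing approximate identity. Hence, for $f\in L^p(\R^n)$, we have $(\cK_0f)(y,t)\to f(y)$ for a.e.\ $y$ as $t\to0$. Also $|\cK_0f(y,t)|\le\mathcal Mf(y)$, where $\mathcal Mf\in L^p$ is the Hardy--Littlewood maximal function \cite[Chapters I and III]{St}.

\subsection{The operator $L$ on a CCE manifold}
Here and in Sections \ref{sec:P} and \ref{sec:var} we assume that $\lambda_1>\frac{n^2}4-\ga^2=as$. Fix a representative $h$ with geodesic defining function $t$. On a collar $M\times(0,\delta_0)$, with points $x=(y,t)$, we have $g=t^{-2}(dt^2+h_t)$ and $h_0=h$. Extend $t$ smoothly, with $t\ge\delta_0$ off the collar.

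The Einstein condition gives $h_t=h+O(t^2)$. We use this in the following form: $t^{-1}\pa_th_t$ stays bounded under any number of tangential derivatives and applications of $t\pa_t$. This is true for smooth compactifications, and also in the presence of the logarithmic terms of \cite{CDLS}. On the collar, $dv_g\simeq t^{-n-1}\,dt\,dy$ and
\begin{equation}\label{eq:L}
L=-(t\pa_t-a)(t\pa_t-s)-t^2\Delta_{h_t}-b\,t^2\pa_t,\qquad b=\pa_t\log\sqrt{\det h_t}=O(t).
\end{equation}

On the balls $B_x\subset X$ of a fixed small radius, $t\simeq t(x)$ and the geometry is uniformly bounded. So the interior elliptic estimates hold with uniform constants, and in particular
\begin{equation}\label{eq:loc}
|v(x)|\le C\big(\|v\|_{L^1(B_x)}+\|Lv\|_{L^\infty(B_x)}\big).
\end{equation}
Let $\Lambda^k$ be the space of functions whose $C^{k,1/2}(B_x)$ norms are bounded uniformly in $x$, and write $\Lambda=\Lambda^0$. Fix $\beta$ with
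\[\tfrac n2<\beta<\min\{s,a+1\}.\]
Then $t^\beta\in L^2(X)$ and $\beta>s-1$. The spectral assumption says that $L$ has a bounded self-adjoint inverse $G$ on $L^2(X)$.

\begin{lemma}\label{lem:G}
\textup{(a)} Let $\Omega\subset X$ be open and let $v\in H^1_{\rm loc}(X)$ be continuous. If $Lv\le0$ in $\Omega$, $v\le0$ on $\pa\Omega$, and $v_+\in L^2(\Omega)$, then $v\le0$ in $\Omega$.

\noindent\textup{(b)} $G$ is bounded on $t^\beta L^\infty(X)$, and it inverts $L:t^\beta\Lambda^2\to t^\beta\Lambda$.
\end{lemma}
\begin{proof}
(a) For $\eta\in C_c^\infty(X)$, testing with $\eta^2v_+$ gives $(\lambda_1-as)\int_\Omega\eta^2v_+^2\le\int_\Omega|\nabla\eta|^2v_+^2$. Since $X$ is complete, we can let $\eta\to1$ with $\|\nabla\eta\|_\infty\to0$.

(b) If $|F|\le t^\beta$, then $|GF|\le C$ by \eqref{eq:loc}. By \eqref{eq:L}, $Lt^\beta=\big((\beta-a)(s-\beta)-\beta tb\big)t^\beta\ge ct^\beta$ on a thin collar. Apply (a) there to $\pm GF-C't^\beta$ with $C'$ large. The second assertion follows from interior Schauder estimates, with injectivity given by (a).
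\end{proof}

\subsection{Tangentially smooth operators}
Choose vector fields $Z_1,\dots,Z_J$ that span $TM$ at each point. Extend them to the collar independently of $t$, and multiply them by a cut-off function of $t$ equal to $1$ near $t=0$. For small $\tau\in\R^J$, let $\psi_\tau$ be the time-one flow of $\sum\tau_iZ_i$. It acts on $X$ and on $M$, and it preserves $t$. For each $z\in M$, the map $\tau\mapsto\psi_\tau(z)$ is a submersion at $0$.

Let $A$ be a bounded operator between spaces of the form $C(M)$ or $t^\sigma\Lambda^k$. We call $A$ \emph{tangentially smooth} if
\[A_\tau=\psi_\tau^*A(\psi_\tau^*)^{-1}\]
is a $C^\infty$ function of $\tau$ near $0$, in operator norm. Sums, products, and inverses of such operators are tangentially smooth. Now $L_\tau$ is the operator $L$ of the metric $\psi_\tau^*g$, which equals $t^{-2}(dt^2+\psi_\tau^*h_t)$ near $M$. Hence $L:t^\beta\Lambda^2\to t^\beta\Lambda$ is tangentially smooth, and so is its inverse $G$.

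\section{Results on the upper half-space and the unit ball}\label{sec:half}
\subsection{Hyperbolic formulation}
In this section $\Hy$ is the half-space with the metric $t^{-2}(dy^2+dt^2)$. For $x=(y,t)\in\Hy$, put
\[w_x(z)=\Big(\frac{t}{t^2+|y-z|^2}\Big)^a,\qquad (\cP_0f)(x)=t^a(\cK_0f)(x)=\kappa\int_{\R^n}w_x^{p-1}f\,dz.\]
The left side of \eqref{eq:A} equals $\|\cP_0f\|_{L^q(\Hy)}$. We have $L\cP_0f=0$, because $x\mapsto w_x(z)^{p-1}$ is the image of $t^s$ under an inversion. Let $o=(0,1)$, $w=w_o$, and $\phi=\cP_0w$. All the $w_x$ have the same $L^p$ norm, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\cP_0f(x)|\le\kappa\|w\|_p^{p-1}\|f\|_p.
\end{equation}
For $f\ge0$, equality holds only if $f$ is a multiple of $w_x$.

Map $\Hy$ isometrically onto the Poincar\'e ball, with $o\mapsto0$, $x\mapsto\xi$, and $z\mapsto\zeta$. Then $w_x(z)/w(z)=\big((1-|\xi|^2)/|\xi-\zeta|^2\big)^a$ and $w^p\,dz=2^{-n}d\zeta$. With $\tilde f=f/w$, this gives
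\begin{equation}\label{eq:ball}
\cP_0f=\kappa\int_{\Sp^n}\Big(\frac{1-|\xi|^2}{|\xi-\zeta|^2}\Big)^s\tilde f(\zeta)\,\frac{d\zeta}{2^n},\qquad \|f\|_p^p=\int_{\Sp^n}|\tilde f|^p\,\frac{d\zeta}{2^n}.
\end{equation}
In particular, $\phi$ depends only on the distance $r$ from $o$. The equation $(\sinh^nr\,\phi')'=-as\sinh^nr\,\phi$ shows that $\phi'<0$ for $r>0$.

\subsection{Comparison of level sets}
Let $f\ge0$ with $\|f\|_p=\|w\|_p$, and put $u=\cP_0f$. Then $u$ is positive and real analytic. It tends to $0$ at infinity in $\Hy$: this is clear for $f\in C_c(\R^n)$, and follows in general from \eqref{eq:holder}. So $m(\ell)=|\{u>\ell\}|$ is a continuous decreasing bijection of $(0,\max u]$ onto $[0,\infty)$. Let $u^*$ be its inverse, and set
\[F_u(v)=\int_0^vu^*,\qquad\text{so that}\qquad F_u(m(\ell))=\int_{\{u>\ell\}}u.\]
All this applies in particular to $f=w$ and $u=\phi$.

\begin{lemma}\label{lem:tail}
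We have $u^*(v)\sim\|w\|_p\,(nv)^{-1/p}$ as $v\to\infty$.
\end{lemma}
\begin{proof}
The substitution $t=\ell^{1/a}\sigma$ gives
\[\ell^pm(\ell)=\int_{\R^n}\int_0^\infty\mathbf 1\big\{\sigma^a(\cK_0f)(y,\ell^{1/a}\sigma)>1\big\}\frac{d\sigma\,dy}{\sigma^{n+1}}.\]
As $\ell\to0$, the indicator tends a.e.\ to $\mathbf 1\{\sigma^af(y)>1\}$. It is dominated by $\mathbf 1\{\sigma^a\mathcal Mf(y)>1\}$, whose integral is $\|\mathcal Mf\|_p^p/n$. Hence $\ell^pm(\ell)\to\|f\|_p^p/n$.
\end{proof}

\begin{lemma}\label{lem:wr}
We have $F_u\le F_\phi$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
By Sard's theorem, almost every $\ell\in(0,\max u)$ is a regular value. For such $\ell$, the isoperimetric and Cauchy--Schwarz inequalities, the divergence theorem, and the coarea formula give
\[I(m(\ell))^2\le\int_{\{u=\ell\}}|\nabla u|\int_{\{u=\ell\}}|\nabla u|^{-1}=as\,F_u(m(\ell))\,(-m'(\ell)).\]
Divide by the left side and integrate in $\ell$. Since $m$ is monotone, we obtain
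\[0\le u^*(v_1)-u^*(v_2)\le\int_{v_1}^{v_2}as\,F_u\,I^{-2}\,dv\qquad(0<v_1<v_2).\]
Thus $F_u'=u^*$ is locally Lipschitz on $(0,\infty)$. For $\phi$ every step is an equality, because its level sets are spheres on which $|\nabla\phi|$ is a nonzero constant. Therefore
\[-F_u''\le as\,I^{-2}F_u\ \text{ a.e.},\qquad -F_\phi''=as\,I^{-2}F_\phi.\]
The Wronskian $F_u'F_\phi-F_uF_\phi'$ is consequently nondecreasing. It vanishes at $v=0$, so it is nonnegative, and $F_u/F_\phi$ is nondecreasing. By Lemma \ref{lem:tail} and $p>1$, this quotient tends to $1$ as $v\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We have $|\cP_0f|\le\cP_0|f|$, with strict inequality if $f$ changes sign. So we may assume that $f\ge0$ and $\|f\|_p=\|w\|_p$. By convexity,
\[(\phi^*)^q-(u^*)^q=q(u^*)^{q-1}(F_\phi-F_u)'+R,\]
where $R\ge0$, and $R$ vanishes only where $u^*=\phi^*$. The function $(u^*)^{q-1}$ is decreasing, and $F_\phi-F_u$ is nonnegative and vanishes at $0$. Integration by parts shows that the first term on the right has nonnegative integral over every interval $(0,v)$. Hence
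\[\|u\|_q^q+\int_0^\infty R\le\|\phi\|_q^q.\]
The right side is finite by Lemma \ref{lem:tail}, since $q>p$. This proves \eqref{eq:A} with $S=\|\phi\|_q/\|w\|_p$. Equality holds for $w$, and hence for every $w_x$ by translation and dilation.

Conversely, equality forces $u^*=\phi^*$, and so $\max u=\phi(o)=\kappa\|w\|_p^p$. Then \eqref{eq:holder} is an equality at a maximum point $x$ of $u$, and $f=w_x$. \qed

\section{Weighted Poisson integral and weighted isoperimetric ratio}\label{sec:P}
\subsection{A one-term parametrix}
Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$, and $\chi=0$ on $[1,\infty)$. Let $\delta>0$ be small. For $x=(y,t)$ in the collar and $z\in M$, put
\[\Psi=d_h(y,z)^2,\qquad D=t^2+\Psi,\qquad k_0=(t/D)^s,\qquad k=\kappa\,\chi(D/\delta^2)\,k_0.\]
Extend $k$ by zero to $X\times M$. Constants may depend on $\delta$, except in the first part of the proof of Lemma \ref{lem:norm}. Scaling gives
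\begin{equation}\label{eq:int}
\int_Mk_0\,dy+\int_Mk_0\,dz\le Ct^a,\qquad\int_Mk_0^{p'}dz\le C.
\end{equation}

\begin{lemma}\label{lem:k}
We have $|k|\le Ck_0$ and $|Lk|\le Ctk_0$, where $L$ acts in $x$. The same bounds hold for all $\tau$-derivatives of $k(\psi_\tau x,\psi_\tau z)$ and of $(Lk)(\psi_\tau x,\psi_\tau z)$, respectively, and for their $g$-gradients in $x$.
\end{lemma}
\begin{proof}
A direct computation from \eqref{eq:L} gives
\[\frac{Lk_0}{sk_0}=\frac{t^2}{D}A_1-(s+1)\frac{t^2}{D^2}A_2-tb\Big(1-\frac{2t^2}D\Big),\qquad A_1=\Delta_{h_t}\Psi-2n,\quad A_2=|\nabla\Psi|_{h_t}^2-4\Psi.\]
Recall that $|\nabla\Psi|_h^2=4\Psi$, and that $\Delta_h\Psi=2n$ on the diagonal. Therefore $A_1=O(D^{1/2})$ and $A_2=O(tD)$, and the right side is $O(t)$. Where the cut-off is not constant, $k$ is $t^s$ times a smooth function of $(y,t,z)$, and \eqref{eq:L} gives $Lk=O(t^{s+1})$.

Composition with $\psi_\tau$ just replaces $h_t$ by $\psi_\tau^*h_t$ in these formulas. The functions $\Psi$, $A_1$, and $A_2$ vanish to the same orders for every $\tau$, and so their $\tau$-derivatives do too. In particular, every $\tau$-derivative of $D$ is $O(D)$. The fields $t\pa_t$ and $t\pa_{y_i}$ also preserve these bounds on $D$, $A_1$, and $A_2$.
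\end{proof}

For $f\in L^2(M)$, define
\begin{equation}\label{eq:P}
Kf=\int_Mk\,f\,dv_h,\qquad Ef=\int_M(Lk)\,f\,dv_h,\qquad \cP f=Kf-GEf.
\end{equation}
By \eqref{eq:int} and Schur's test, $\|Ef(\cdot,t)\|_{L^2(M)}\le Ct^{a+1}\|f\|_2$. Hence
\begin{equation}\label{eq:E}
\int_{\{t<\ep\}}|Ef|^2\,dv_g\le C\ep^\theta\|f\|_2^2.
\end{equation}
So $Ef\in L^2(X)$, the function $\cP f$ is well defined, and $L\cP f=0$.

\begin{lemma}\label{lem:P}
\textup{(a)} The operator $GE:L^p(M)\to L^q(X)$ is compact.

\noindent\textup{(b)} If $f\ge0$ and $f\ne0$, then $\cP f>0$. Also $|\cP f|\le Ct^a\|f\|_\infty$.

\noindent\textup{(c)} Let $f\in C(M)$. Then $t^{-a}\cP f\to f$ uniformly as $t\to0$. If $v$ is locally Lipschitz, $Lv\le0$, and $t^{-a}v\to f$ uniformly, then $v\le\cP f$.
\end{lemma}
By (c), $\cP f$ is the only solution of $Lu=0$ with $t^{-a}u\to f$ uniformly. By density, $\cP$ does not depend on $\delta$.
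\begin{proof}
(a) Let $f_j\rightharpoonup0$ in $L^p$. Then $Ef_j\to0$ pointwise, and $|Ef_j|\le C$ by \eqref{eq:int}. With \eqref{eq:E}, this gives $Ef_j\to0$ in $L^2$. So $GEf_j$ tends to $0$ in $L^2$, and it is bounded in $L^\infty$ by \eqref{eq:loc}. Since $q>2$, it tends to $0$ in $L^q$.

(b) If $f\ge0$, then $(-\cP f)_+\le|GEf|\in L^2$, so $\cP f\ge0$ by Lemma \ref{lem:G}(a). For bounded $f$ we have $|Ef|\le Ct^{a+1}\|f\|_\infty$. Lemma \ref{lem:G}(b) then gives $|GEf|\le Ct^\beta\|f\|_\infty$, and the upper bound follows. Since $t^{-a}K$ is an approximate identity, this also proves the first claim of (c). Finally, $t^{-a}Kf\to f$ in $L^2(M)$ and $t^{-a}\notin L^2$ plays no role in the sign: if $\cP f=0$, then $Kf=GEf\in L^2(X)$, which forces $f=0$ because $t^a\notin L^2(X)$. So the strong maximum principle gives $\cP f>0$.

(c) For $\ep>0$, the function $v-\cP(f+\ep)$ is negative near $M$. Apply Lemma \ref{lem:G}(a) and let $\ep\to0$.
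\end{proof}

\subsection{Weighted isoperimetric ratio}
Let $S_X\in(0,\infty]$ be the norm of $\cP$ from $L^p(M)$ to $L^q(X)$.

\begin{lemma}\label{lem:ratio}
The admissible defining functions are exactly the functions $(\cP f)^{1/a}$ with $0<f\in C^\infty(M)$, and the corresponding ratio is $\|\cP f\|_q^q/\|f\|_p^q$. Hence $\Theta(X)=S_X^q$.
\end{lemma}
\begin{proof}
Let $\rho$ be admissible for $\tilde h=f^{2/a}h$. Then $\tilde t/t\to f^{1/a}$, so $\rho^a=\cP f$ by Lemma \ref{lem:P}(c). The weighted volume is $\int\rho^{n+\theta}dv_g=\|\cP f\|_q^q$, and the area is $\|f\|_p^p$.

For the converse we must check the expansion in \eqref{eq:adm}. It is well known \cite{GZ,CC}, and here is a quick proof. Replacing $h$ by $\tilde h$, we may assume that $f=1$. Then $\cP1=t^a-v$ with $v=G(Lt^a)$, and $Lt^a=-ab\,t^{a+1}=O(t^{a+2})$. All estimates in this paragraph hold with any number of tangential derivatives. Since $G$ is tangentially smooth, $v$ and $t\pa_tv$ are $O(t^\beta)$. So \eqref{eq:L} gives
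\[(t\pa_t-a)(t\pa_t-s)v=O(t^{a+2}).\]
As $\beta>a$, integration from $t=0$ yields $(t\pa_t-s)v=O(t^{a+2})$, that is, $\pa_t(t^{-s}v)=O(t^{1-2\ga})$. Hence $v=v_0t^s+O(t^{a+2})$ with $v_0\in C^\infty(M)$, and $t\pa_tv=O(t^s)$. This is \eqref{eq:adm} with $\Phi=-v_0/a$.

The last assertion follows from $|\cP f|\le\cP|f|$ and the density of positive smooth functions among the nonnegative functions in $L^p$.
\end{proof}

\section{The variational problem}\label{sec:var}
\subsection{Existence of a nonnegative maximizer}
\begin{lemma}\label{lem:norm}
We have $\limsup_{\delta\to0}\|K\|_{L^p\to L^q}\le S$, and $S\le S_X<\infty$.
\end{lemma}
\begin{proof}
Given $\ep\in(0,1)$, choose $R$ so small that, on each ball $B(z_0,2R)\subset M$, normal coordinates distort distances and volumes by a factor of at most $1+\ep$. Let $\delta\le\ep R$ be small, and write $B=B(z_0,R)$ and $B'=B(z_0,(1+\ep)R)$. In these coordinates, $|Kf|\le(1+C\ep)\cP_0(|f|\mathbf 1_{B'})$ on $B\times(0,\delta)$. Theorem \ref{thm:A} gives
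\[\int_{B\times(0,\delta)}|Kf|^q\,dv_g\le(1+C\ep)S^q\|f\|_p^{q-p}\int_{B'}|f|^p\,dv_h.\]
Integrate over $z_0\in M$. The volumes of all balls of radius $R$ or $(1+\ep)R$ agree up to a factor $1+C\ep$, so $\|Kf\|_q^q\le(1+C\ep)S^q\|f\|_p^q$. This is the first claim. With Lemma \ref{lem:P}(a), it gives $S_X<\infty$.

For the lower bound, take $f\in C_c(\R^n)$ and put $f_\ep=\ep^{-a}f(\cdot/\ep)$ in normal coordinates. As $\ep\to0$, we have $f_\ep\rightharpoonup0$, $\|f_\ep\|_p\to\|f\|_p$, and $(Kf_\ep)(\ep y,\ep t)\to(\cP_0f)(y,t)$. Lemma \ref{lem:P}(a) and Fatou's lemma give $S_X\|f\|_p\ge\|\cP_0f\|_q$. Hence $S_X\ge S$.
\end{proof}

\begin{prop}\label{prop:ex}
If $S_X>S$, there is $f\ge0$ with $\|f\|_p=1$ and $\|\cP f\|_q=S_X$, which satisfies
\begin{equation}\label{eq:EL}
S_X^qf^{p-1}=\cP^*\big((\cP f)^{q-1}\big).
\end{equation}
\end{prop}
\begin{proof}
Fix $\delta$ so that $\|K\|<S_X$. Take $f_j\ge0$ with $\|f_j\|_p=1$ such that $u_j=\cP f_j$ satisfies $\|u_j\|_q\to S_X$. After passing to a subsequence, $f_j\rightharpoonup f$ and $u_j\to u=\cP f$ a.e. Here $f\ne0$, since otherwise Lemma \ref{lem:P}(a) would give $S_X\le\|K\|$.

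Put $\omega_j=S_X^{-q}\cP^*(u_j^{q-1})$. Then $\|\omega_j\|_{p'}\le1$ and $\int(\omega_j+f_j^{p-1})f_j\to2$. By uniform convexity, $\omega_j-f_j^{p-1}\to0$ in $L^{p'}$. Moreover, $|u_j^{q-1}-u^{q-1}|$ is bounded in $L^{q'}$ and tends to $0$ a.e., so it tends to $0$ weakly. By positivity of $\cP$,
\[\big\|\cP^*(u_j^{q-1}-u^{q-1})\big\|_1\le\int_X|u_j^{q-1}-u^{q-1}|\,\cP1\,dv_g\to0.\]
Thus $f_j^{p-1}\to S_X^{-q}\cP^*(u^{q-1})$ in $L^1$. A subsequence of $f_j$ then converges a.e., necessarily to $f$, and \eqref{eq:EL} follows. Pairing \eqref{eq:EL} with $f$ gives $S_X^q\|f\|_p^p=\|u\|_q^q\le S_X^q\|f\|_p^q$. Since $0<\|f\|_p\le1$ and $q>p$, we get $\|f\|_p=1$ and $\|u\|_q=S_X$.
\end{proof}

\subsection{Regularity of the maximizer}
Put $\cK=t^{-a}\cP$ and $\nu=q/p=1+\theta/n$, and let $d\mu=t^{n+\theta}dv_g$, a finite measure. The adjoint of $\cK$ with respect to $\mu$ is
\[\cK^*V=\cP^*(t^{s+\theta}V).\]
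For bounded $V$, it equals $(K^*-E^*G)(t^{s+\theta}V)$. With $U=\cK f$, equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:EL2}
S_X^qf^{p-1}=\cK^*(U^{q-1}).
\end{equation}

\begin{lemma}\label{lem:map}
\textup{(a)} $\cK^*$ maps $L^\infty(X)$ into $C(M)$. If $V$ vanishes on $\{t>\ep\}$, then $\|\cK^*V\|_\infty\le C\ep^\theta\|V\|_\infty$. For small $\ep$, we have $\cK^*\mathbf 1_{\{\ep/2\le t\le\ep\}}>0$ on $M$.

\noindent\textup{(b)} $\cK:L^r(M)\to L^{\nu r}(\mu)$ is bounded for $1<r\le\infty$, and $\cK^*:L^r(\mu)\to L^\infty(M)$ is bounded for $r>\nu'$.

\noindent\textup{(c)} $\cK:C(M)\to\Lambda$ and $\cK^*:\Lambda\to C(M)$ are tangentially smooth.
\end{lemma}
\begin{proof}
(a) By \eqref{eq:int} and $\beta>s-1$, the integrals of $t^{s+\theta}k_0$ and $t^{\beta+1}k_0$ over $\{t\le\ep\}$ are $O(\ep^\theta)$ and $O(\ep^{\beta-s+1})$, uniformly in $z$. So $K^*:t^{s+\theta}L^\infty\to C(M)$ and $E^*:t^\beta L^\infty\to C(M)$ are bounded. Suppose that $|V|\le\mathbf 1_{\{t\le\ep\}}$. Then $|t^{s+\theta}V|\le\ep^{\theta+s-\beta}t^\beta$, and Lemma \ref{lem:G}(b) gives
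\[|K^*(t^{s+\theta}V)|\le C\ep^\theta,\qquad|E^*G(t^{s+\theta}V)|\le C\ep^{\theta+s-\beta}.\]
For $V=\mathbf 1_{\{\ep/2\le t\le\ep\}}$, we also have $K^*(t^{s+\theta}V)\ge c\ep^\theta$. Since $s>\beta$, all the claims follow.

(b) Let $f\in L^2(M)$ with $\|f\|_1=1$. By (a) and duality, $\int_{\{t\le\ep\}}|\cK f|\,d\mu\le C\ep^\theta$. Applying \eqref{eq:loc} to $\cP f$, we deduce that $|\cK f|\le Ct^{-n}$. So $\cK$ extends to $L^1(M)$ as a positive integral operator. The set $\{|\cK f|>\ell\}$ lies in $\{t\le C\ell^{-1/n}\}$, and Chebyshev's inequality gives
\[\mu\{|\cK f|>\ell\}\le C\ell^{-1-\theta/n}=C\ell^{-\nu}.\]
Thus $\cK$ is of weak type $(1,\nu)$, and it is bounded on $L^\infty$ by Lemma \ref{lem:P}(b). The Marcinkiewicz theorem \cite[Appendix B]{St} gives the first claim. As $\mu$ is finite, $\cK$ maps $L^1(M)$ into $L^{r'}(\mu)$ for $r'<\nu$. The second claim follows by duality.

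(c) Consider the four operators
\[K:C(M)\to t^a\Lambda,\quad E:C(M)\to t^\beta\Lambda,\quad K^*:t^{s+\theta}\Lambda\to C(M),\quad E^*:t^\beta\Lambda\to C(M).\]
Their conjugates by $\psi_\tau^*$ have the kernels of Lemma \ref{lem:k}, multiplied by Jacobians whose $\tau$-derivatives are bounded. By that lemma, \eqref{eq:int}, and the integral bounds in (a), we can differentiate in $\tau$ under the integral sign. So all four are tangentially smooth. So is $G$, and $\cK$ and $\cK^*$ are built from these operators and powers of $t$.
\end{proof}

\begin{prop}\label{prop:reg}
Every nonzero nonnegative solution $f\in L^p(M)$ of \eqref{eq:EL} is positive and smooth.
\end{prop}
\begin{proof}
\textsc{Step 1: $f$ is continuous and positive.} Put $\omega=f^{p-1}\in L^{p'}$. Since $\cK$ is positive and $\cK1\le C$, Jensen's inequality gives $U^{p-1}\le C\cK\omega$. For $A>0$, let $V_A=U^{q-p}\mathbf 1_{\{U>A\}}$. Then $U^{q-1}\le A^{q-1}+CV_A\cK\omega$, and \eqref{eq:EL2} yields
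\begin{equation}\label{eq:T}
\omega\le C_A+T\omega,\qquad T\varphi:=C\cK^*(V_A\,\cK\varphi).
\end{equation}
As $U\in L^q(\mu)$, we have $V_A\to0$ in $L^{\nu'}(\mu)$ when $A\to\infty$. Since $\frac1{\nu'}+\frac1{\nu r}+\frac1{\nu r'}=1$, H\"older's inequality and Lemma \ref{lem:map}(b) give
\[\|T\|_{L^r\to L^r}\le C_r\|V_A\|_{L^{\nu'}(\mu)}\qquad(1<r<\infty).\]
Given $r$, choose $A$ so that the positive operator $T$ has norm at most $\frac12$ on both $L^{p'}$ and $L^r$. Iterating \eqref{eq:T}, we get $\omega\le\sum_{j\ge0}T^jC_A\in L^r$.

By Lemma \ref{lem:map}(b), $U$ lies in $L^r(\mu)$ for every finite $r$. The same lemma and \eqref{eq:EL2} show that $f$ is bounded, and hence so is $U$. Since $U$ is positive and continuous in $X$, Lemma \ref{lem:map}(a) shows that $f$ is continuous and positive. Therefore $U\in\Lambda$ and $\inf U>0$.

\medskip\noindent
\textsc{Step 2: $f$ is smooth.} Take a smooth cut-off function $\eta$ with $0\le\eta\le1$, equal to $1$ near $M$ and to $0$ on $\{t>\ep\}$. For $(\tau,\varphi)$ near $(0,f)$ in $\R^J\times C(M)$, define
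\[\mathcal F(\tau,\varphi)=S_X^q\varphi^{p-1}-(\cK^*)_\tau\Big[\eta\,(\cK_\tau\varphi)^{q-1}+(1-\eta)(U\circ\psi_\tau)^{q-1}\Big]\in C(M).\]
This map is $C^\infty$. Indeed, Lemma \ref{lem:map}(c) applies, and real powers are smooth maps on the functions in $C(M)$ or $\Lambda$ with positive infimum. In the last term, $U$ is smooth in $X$ and $1-\eta$ has compact support.

By \eqref{eq:EL2}, $\mathcal F(\tau,f\circ\psi_\tau)=0$. The derivative of $\mathcal F$ in $\varphi$ at $(0,f)$ is
\[\varphi\mapsto(p-1)S_X^qf^{p-2}\varphi-(q-1)\cK^*(\eta\,U^{q-2}\cK\varphi).\]
The first term is invertible on $C(M)$, and the second has norm $O(\ep^\theta)$ by Lemma \ref{lem:map}(a). So the derivative is invertible if $\ep$ is small. Since $f$ is continuous, $f\circ\psi_\tau\to f$ in $C(M)$ as $\tau\to0$. The implicit function theorem, with its uniqueness statement, now shows that $\tau\mapsto f\circ\psi_\tau$ is smooth near $0$. Thus $\tau\mapsto f(\psi_\tau z)$ is smooth for each $z$. As $\tau\mapsto\psi_\tau z$ is a submersion, $f$ is smooth.
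\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
On the ball, $e^{-r}$ is the geodesic defining function of $\frac14g_{\Sp^n}$. We have
\begin{equation}\label{eq:asy}
e^{ar}\phi(r)\to1\quad\text{as }r\to\infty,
\end{equation}
because $\phi(0,t)\sim t^a$ and $r=-\log t$ on the vertical axis below $o$. Hence $e^{ar}$ times the kernel in \eqref{eq:ball} is an approximate identity on $\Sp^n$. By Lemma \ref{lem:P}(c), the integral in \eqref{eq:ball} is the operator $\cP$ of the ball applied to $\tilde f$. So $S_\Hy=S$.

Lemmas \ref{lem:ratio} and \ref{lem:norm} now give $S^q=\Theta(\Hy)\le\Theta(X)<\infty$. If $\Theta(X)>\Theta(\Hy)$, Propositions \ref{prop:ex} and \ref{prop:reg} provide a positive smooth maximizer $f$. By Lemma \ref{lem:ratio}, $(\cP f)^{1/a}$ is admissible and attains $\Theta(X)$. \qed

\subsection{Proof of Theorem \ref{thm:C}}
Fix a point $x_0$ outside the closed collar, and now let $r=d_g(x_0,\cdot)$. We use two classical consequences of $\mathrm{Ric}=-ng$. First, $\Delta r\le n\coth r$ weakly. Second, by the Bishop--Gromov theorem, the ratio of $|B(x_0,R)|$ to the volume of a hyperbolic ball of radius $R$ decreases to a limit $\alpha\le1$, and $\alpha=1$ only if $X$ is isometric to $\Hy$.

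On the collar, $H=r+\log t$ is bounded and nondecreasing in $t$. It is also Lipschitz in $y$, uniformly in $t$ (compare \cite{DJ,LQS}). To see this, follow a minimizing geodesic from $x_0$ after its last entry into the collar. Let $Q$ be the squared $h_t$-norm of its tangential momentum. At the entry point $Q\le\delta_0^{-2}$. Hamilton's equations give $\dot Q=(\pa_tQ)\,\dot t$, so $|\dot Q|\le CtQ\le Ce^{-r}Q$. Thus $Q\le C$, which says that $|d_yr|_{h_t}\le C$ a.e.

It follows that $H(\cdot,t)$ converges uniformly to a continuous function $H_0$. Put $f=e^{-aH_0}$. By \eqref{eq:asy}, $t^{-a}\phi(r)\to f$ uniformly. Since $\phi'<0$, the Laplacian comparison gives $L\phi(r)\le0$. So $\phi(r)\le\cP f$ by Lemma \ref{lem:P}(c).

In the collar, $B(x_0,R)$ is the set $\{t>e^{H-R}\}$. Hence $e^{-nR}|B(x_0,R)|\to\frac1n\int_Me^{-nH_0}=\frac1n\|f\|_p^p$. In $\Hy$ the corresponding limit is $\frac1n2^{-n}|\Sp^n|=\frac1n\|w\|_p^p$. Therefore $\|f\|_p^p=\alpha\|w\|_p^p$, and in particular $\alpha>0$. On the other hand, volume comparison gives
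\[\|\cP f\|_q^q\ge\int_X\phi(r)^q\,dv_g=\int_0^\infty|B(x_0,R)|\,(-\phi^q)'(R)\,dR\ge\alpha\|\phi\|_{L^q(\Hy)}^q.\]
Dividing by $\|f\|_p^q$, we obtain $\Theta(X)\ge\alpha^{-\theta/n}\,\Theta(\Hy)$. This exceeds $\Theta(\Hy)$ unless $X$ is isometric to $\Hy$. \qed

\end{document}
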